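# Exact kinetics of overall phase transition from peak temperatures when the activation energy is not constant

Claude

*Autonomous unpublished manuscript*

**Abstract**

The shift of the peak temperature $T_p$ with the heating rate $q$ is a standard source of activation energies. We analyze it without prescribing the temperature dependence of the rate constant and without assuming a fixed degree of transformation at the peak.

For every concave reaction model, including the KJMA and autocatalytic ones, we prove that the activation energy obeys

$$\min m\le \frac{EW}{RT_p^2}\le \max m,\qquad W=\frac{dT_p}{d\ln q},\qquad m=1-\frac{d\ln W}{d\ln q},$$

up to explicit terms that decay away from the ends of the measured range. The bounds are sharp. Given the model, the complete plot determines a unique regular rate constant, and for KJMA kinetics we obtain $\alpha(T)$ from the plot in closed form. The equation $\alpha=1-\exp(-(T/\theta)^N)$ of Avramov and Šesták is the case of a straight line. An unknown thermal lag is also determined exactly from peak data.

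**Introduction**

Much of non-isothermal kinetics rests on one measured curve, the peak temperature against the heating rate, which we call the *peak plot*. It is usually read by Kissinger's method [1,2]. For an Arrhenius rate constant, the error of that method has been evaluated for many reaction models [3-6]. Crystallization of glasses is often not of Arrhenius type, however, and fast calorimetry gives strongly curved plots [7].

Curved plots have been treated by choosing a temperature law in advance. Its parameters are then fitted through numerical simulation [7] or through analytical approximations [8-10]. In particular, Farjas and Roura [9] derived modified Kissinger plots for prescribed laws, and Houghton [10] recently gave a continuous-heating Kolmogorov–Johnson–Mehl–Avrami (KJMA) equation for the Vogel–Fulcher–Tammann (VFT) law. Both take the degree of transformation at the peak as constant when interpreting the plot. Avramov and Šesták [11] avoided the choice of a law by replacing the rate constant locally with a power of temperature. They obtained $\alpha=1-\exp(-(T/\theta)^N)$ and $E/RT_p=S-1$, where $S$ is the slope of $\log q$ against $\log T_p$. The error of this replacement was not estimated.

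Exact relations exist for points of *equal* degree of transformation. Examples are Friedman's method [12] and the result of Rios [13] that the isothermal time equals $dT/dq$ at fixed $\alpha$. These need the transformation curves. They do not apply exactly to the peak plot, because $\alpha$ at the peak drifts with $q$ in a way that depends on both the unknown model and the unknown rate constant. Here we retain this drift and control it. To our knowledge, the resulting bounds and inversion are new.

**General equation of the transformation and of its peak**

We consider a single-step process with rate

$$r=\frac{d\alpha}{dt}=k(T)f(\alpha) \qquad (1)$$

Heating at constant rate from $T_0$ gives

$$F(\alpha)\equiv\int_0^\alpha\frac{d\alpha'}{f(\alpha')}=\frac{K(T)}{q}\equiv x,\qquad K(T)=\int_{T_0}^T k\,dT' \qquad (2)$$

The rate constant $k=1/\tau$ is any positive, continuously differentiable function for $T>T_0$, with finite $K$ and with $k'>0$ at the peaks considered. As in [11], the activation energy is the apparent one, $E(T)=RT^2k'/k$.

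We assume that $f$ is positive and twice continuously differentiable for $0<\alpha<1$, that $F$ is finite there, and that $f(1)=0$. The essential assumption is *concavity*, $f''\le0$. It holds for the KJMA model $\alpha=1-e^{-x^n}$ with $n\ge1$, since $f'=(n-1)/x-nx^{n-1}$ does not increase with $x$. It also holds for the Šesták–Berggren functions [14] $f=\alpha^p(1-\alpha)^b$ with $0\le p<1$ and $0<b\le1$, since

$$\frac{f''}{f}=-\frac{p(1-p)}{\alpha^2}-\frac{b(1-b)}{(1-\alpha)^2}-\frac{2pb}{\alpha(1-\alpha)}$$

This family contains the contracting-geometry models and the autocatalytic equation of [11], which therefore need not be approximated by KJMA.

The model will enter through the function $\Psi(x)=-xf'(\alpha)$. On the interval where $f'<0$,

$$\frac{d\ln\Psi}{d\ln x}=1+\gamma,\qquad \gamma=\frac{xff''}{f'}\ge0 \qquad (3)$$

On this interval $\Psi$ increases from $0$ to $\infty$. Indeed, at the lower end either $f'$ or $x$ vanishes. At the upper end either $x\to\infty$, or $F(1)$ is finite, which forces $f'\to-\infty$.

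Differentiation of Eq(1) at fixed $q$ gives

$$\frac{\partial\ln r}{\partial T}=\frac kK\left[\psi(T)-\Psi(x)\right],\qquad \psi=\frac{Kk'}{k^2} \qquad (4)$$

so that $\psi(T_p)=\Psi(x_p)$ at the peak.

From now on, quantities are taken at the peak, and a dot denotes the derivative with respect to $z=\ln q$. We suppose that $T_p(z)$ is twice continuously differentiable with positive slope. The plot supplies

$$W=\dot T_p,\qquad m=1-\frac{\dot W}{W} \qquad (5)$$

The unknowns are

$$A=W\frac{k'}{k}=\frac{EW}{RT_p^2},\qquad v=W\frac kK=\frac A\psi,\qquad \xi=\ln x_p \qquad (6)$$

Differentiating $\xi=\ln K-z$ and $\ln v$, we find

$$\dot\xi=v-1,\qquad \dot v=v\,(1-v+A-m),\qquad A=v\,\Psi(e^\xi) \qquad (7)$$

With Eq(3), this system becomes

$$\dot\psi=(1+\gamma)(A-\psi),\qquad \dot A=A(A-m)+\gamma v\,(A-\psi) \qquad (8)$$

These equations are exact.

Kissinger's method amounts to putting $A=1-2W/T_p$, and the method of [11] to putting $A=1-W/T_p$. Eq(8) suggests $A=m$ instead. With $S=T_p/W$, this is the estimate

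$$E^*=\frac{mRT_p^2}{W}=RT_p\left(S-1+\frac{d\ln S}{d\ln T_p}\right)=-R\,\frac{d\ln(dq/dT_p)}{d(1/T_p)} \qquad (9)$$

The last form is what the relation of Rios [13] would give if $\alpha_p$ did not drift. We now establish how far the true $E$ can be from it.

**Activation energy and degree of transformation under non-isothermal conditions**

Let the plot be known for $q_1\le q\le q_2$, and let $0<m_-\le m\le m_+$ there. Subscripts 1 and 2 refer to the two ends.

*Upper bound.* Suppose that $A>m_+$ at some rate $q$. By Eq(7), $\dot v>0$ at every point where $v=1$ and $A>m_+$. There are two cases.

If $v\ge1$ at $q$, we move toward faster heating. As long as $A>m_+$, $v$ cannot fall below 1. Then $A\ge\psi$, and Eq(8) gives $\dot A\ge m_+(A-m_+)$. Both $A>m_+$ and $v\ge1$ therefore persist up to $q_2$, and

$$A-m_+\le(A_2-m_+)(q/q_2)^{m_+} \qquad (10)$$

If $v<1$ at $q$, then $v<1$ on all of $[q_1,q]$. Otherwise, take the last point before $q$ at which $v=1$. From there to $q$, the function $\psi$ decreases, and it ends above $m_+$. At that point, therefore, $A=\psi>m_+$ and $\dot v>0$. This contradicts $v<1$ immediately after it.

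Now introduce $V=m_+(\psi-m_+)+\psi-A$. From Eq(8),

$$\dot V=(1+m_+)(A-\psi)-A(A-m)+\gamma(A-\psi)(1+m_+-v)$$

The last term is not positive, because $\gamma\ge0$, $A<\psi$ and $v<1$. Dropping it and using $m\le m_+$, we obtain

$$\dot V\le -V-(A-m_+)^2\le-V$$

Since $V\ge m_+(A-m_+)$ at $q$, it follows that

$$A-m_+\le\frac{V_1}{m_+}\,\frac{q_1}{q} \qquad (11)$$

*Lower bound.* For the reciprocals $I=1/\psi$ and $J=1/A$, Eq(8) reads

$$\dot I=-(1+\gamma)\,v\,(I-J),\qquad \dot J=mJ-1-\gamma(I-J) \qquad (12)$$

Suppose that $A<m_-$ at $q$. By Eq(7), $\dot v<0$ wherever $v=1$ and $A<m_-$.

If $v\le1$ at $q$, then $v$ cannot rise above 1 while $A<m_-$. Hence $I\le J$ and $\dot J\ge m_-(J-1/m_-)$. Both conditions persist up to $q_2$, and

$$J-1/m_-\le(J_2-1/m_-)(q/q_2)^{m_-} \qquad (13)$$

If $v>1$ at $q$, then $v>1$ on all of $[q_1,q]$. Otherwise $\psi$ would increase after the last point with $v=1$ and end below $m_-$. That point would have $A=\psi<m_-$ and $\dot v<0$, a contradiction.

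For $U=m_-(I-1/m_-)+I-J$, the inequalities $I>J$, $v>1$ and $\gamma\ge0$ give

$$\dot U=-\left[(1+m_-)(1+\gamma)v-\gamma\right](I-J)-(mJ-1)\le-(1+m_-)(I-J)-(m_-J-1)=-U$$

Since $U\ge m_-(J-1/m_-)$ at $q$, it follows that

$$J-1/m_-\le\frac{U_1}{m_-}\,\frac{q_1}{q} \qquad (14)$$

Collecting the four cases, we obtain the main result. *For every concave model and every rate constant admitted above, the quantity $A=EW/RT_p^2$ satisfies*

$$A-m_+\le\max\left\{0,\ (A_2-m_+)\Big(\frac q{q_2}\Big)^{m_+},\ \Big[\psi_1-m_++\frac{\psi_1-A_1}{m_+}\Big]\frac{q_1}q\right\} \qquad (15)$$

$$\frac1A-\frac1{m_-}\le\max\left\{0,\ \Big(\frac1{A_2}-\frac1{m_-}\Big)\Big(\frac q{q_2}\Big)^{m_-},\ \Big[\frac1{\psi_1}-\frac1{m_-}+\frac{1/\psi_1-1/A_1}{m_-}\Big]\frac{q_1}q\right\} \qquad (16)$$

Rough knowledge of the end values is enough. For instance, let $0.90\le m\le0.95$, and let $\psi_1$, $A_1$, $A_2$ be known only to lie between 0.7 and 1. At any rate at least two decades from both ends, $0.893\le A\le0.954$.

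The end values can also be bounded by measurement. Since $d\ln f/dz=-\psi(v-1)$, the peak height $r_p=kf$ obeys

$$\frac{d\ln r_p}{dz}=A-\psi(v-1)=\psi \qquad (17)$$

By Eq(8), $A$ then lies between $\psi$ and $\psi+\dot\psi$.

Consider next the idealized case of a plot given for all $0<q<\infty$. We call $k$ *regular* if $A$ and $\psi$ stay between two positive constants. The end terms then vanish as $q_1\to0$ and $q_2\to\infty$, leaving

$$m_-\frac{RT_p^2}{W}\le E(T_p)\le m_+\frac{RT_p^2}{W} \qquad (18)$$

*Sharpness.* For $f=1-\alpha$ we have $\gamma=0$, and the bounded solution of Eq(12) is

$$J(z)=\int_z^\infty\exp\Big(-\int_z^{z'}m\,dz''\Big)dz'$$

Whatever the value of $m$ at $z$, we can bring $A(z)$ arbitrarily close to $m_+$ or $m_-$ by letting $m$ pass quickly to that value. Thus Eq(18) cannot be narrowed.

Some end information is also necessary. For the same model, the peak condition is $d\tau/dT=-1/q$, so adding a positive constant to $\tau$ leaves the plot unchanged. For constant $m$, this produces equality in Eq(13).

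*Existence.* Fix a concave model and any plot defined for all $z$, with $W>0$, $T_p(-\infty)=T_0\ge0$ and $0<m_-\le m\le m_+$. We construct a regular rate constant having this plot by a shooting argument of Ważewski's type [15].

The right side of Eq(7) is continuously differentiable in $(\xi,v)$, and $(\psi,A)$ are equivalent coordinates. Consider the square $m_-/2\le\psi,A\le2m_+$. Start at $z=-L$, with $\psi=m_-$ and with $A$ anywhere in its interval.

By Eq(8), $\psi$ cannot leave the interval while $A$ remains in it. Moreover, $\dot A>0$ on the side $A=2m_+$, and $\dot A<0$ on the side $A=m_-/2$. The starting values that lead out through these two sides thus form disjoint, nonempty, relatively open sets. Such sets cannot cover an interval, so some solution stays in the square for all $z\ge-L$.

As $L\to\infty$, the values of these solutions at $z=0$ have a limit point. By continuous dependence, the solution through that point stays in the square for all $z$.

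Define $K(T_p(z))=e^{z+\xi}$. Then $K(T_0)=0$ and $k=K'=Kv/W>0$. Eq(7) gives $Wk'/k=A$, and hence $Kk'/k^2=\Psi(e^\xi)$. Let $q_p(T)$ be the inverse of the plot. Since $\Psi$ is increasing where it is positive, the bracket in Eq(4) has the sign of $q-q_p(T)$. The rate therefore has its only maximum at the prescribed temperature.

*Uniqueness.* Two regular rate constants with the same plot give two solutions of Eq(7), labeled $a$ and $b$. The difference $\delta=\xi_a-\xi_b$ is bounded and satisfies

$$\ddot\delta=\left[1-m-(1-\psi_a)(v_a+v_b)\right]\dot\delta+v_b^2(\psi_a-\psi_b)$$

The bracket is bounded in absolute value by a constant $c_1$. By Eq(3) and regularity, the last term is at least $c_0\delta$ wherever $\delta>0$, with a constant $c_0>0$. Choose $\kappa>0$ such that $\kappa^2+c_1\kappa<c_0$.

If $\delta$ is positive somewhere, then $\delta/\cosh\kappa z$ attains a positive maximum. At that point $|\dot\delta|\le\kappa\delta$ and $\ddot\delta\le\kappa^2\delta$. The equation, however, gives $\ddot\delta\ge(c_0-c_1\kappa)\delta$, a contradiction. Exchanging $a$ and $b$, we conclude that $\delta=0$.

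*Hence, for each concave model, every such plot belongs to exactly one regular rate constant.* In particular, peak temperatures alone cannot distinguish among these models, although they confine $E$ for all of them at once.

*Closed form for KJMA kinetics.* Put $\chi=K^n$, so that $\alpha=1-\exp(-\chi(T)/q^n)$. This is Ozawa's form [16]. It also holds when nucleation and growth have different, arbitrary temperature dependences, because each time integration in the extended volume contributes a factor $1/q$. In that case $k=d\chi^{1/n}/dT$ is the effective rate constant for linear heating.

The peak condition $\partial^2\alpha/\partial T^2=0$ is $\chi''/\chi'^2=q^{-n}$. Along the plot, this is an exact derivative:

$$\frac{d}{dT}\left(\frac1{\chi'}\right)=-\frac1{q_p(T)^n} \qquad (19)$$

Two integrations give *the exact degree of transformation, for every heating rate and for $T_1\le T\le T_2$:*

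$$\alpha(T)=1-\exp\left\{-\frac1{q^n}\left[C_1+\int_{T_1}^T\frac{dT'}{C_2+\int_{T'}^{T_2}q_p(T'')^{-n}\,dT''}\right]\right\} \qquad (20)$$

The constants are fixed by the slowest and the fastest peak:

$$C_1=\chi(T_1)=-q_1^n\ln(1-\alpha_1),\qquad C_2=\frac1{\chi'(T_2)}=\frac{1-\alpha_2}{r_2\,q_2^{\,n-1}}$$

The square bracket in Eq(20) is $\chi(T)$. From it we obtain, also exactly,

$$E(T)=RT^2\chi'\left[\frac1{q_p^n}-\frac{n-1}{n\chi}\right] \qquad (21)$$

For a complete plot and regular $k$, both constants disappear. Indeed, $C_1=(q_1x_1)^n\to0$. Also $C_2=W_2/[nv_2(q_2x_2)^n]\to0$, because $W$ grows at most as $q^{1-m_-}$.

For the straight line $q_p\propto T^S$ with $S>1$ and $N=nS$, Eq(20) then reduces to

$$\alpha(T)=1-\exp\left[-\Big(1-\frac1N\Big)\Big(\frac T{T_p}\Big)^N\right] \qquad (22)$$

This is the equation of [11], with $\theta=T_p(1-1/N)^{-1/N}$. It corresponds to $k\propto T^{S-1}$, so it is exact only when $E$ is proportional to $T$.

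*Comparison of the estimates.* Take the VFT law $k=k_0e^{-u}$, with $u=B/(T-T_0)$, and any concave model with three continuous derivatives. Then

$$\psi=\int_0^\infty\frac{e^{-s}\,ds}{(1+s/u)^2}=1-\frac2u+O(u^{-2})$$

Differentiation under the integral gives $d\psi/du=2u^{-2}+O(u^{-3})$ and $d^2\psi/du^2=O(u^{-3})$.

Since $\dot u=-A=-\psi v$, Eq(8) yields

$$\frac1v=1+\frac{1}{1+\gamma}\frac{d\psi}{du}$$

Near $\psi=1$, $\gamma$ is a continuously differentiable function of $\psi$, so $\dot v=O(u^{-3})$. Eq(7) gives $m-A=1-v-\dot v/v$. We also have $1/A=1+2/u+O(u^{-2})$ and $W/(AT_p)=(T_p-T_0)/(uT_p)$. The relative errors in $E$ for large $u$ are therefore:

| Estimate | Value taken for $A$ | Relative error |
|---|---|---|
| Avramov–Šesták [11] | $1-W/T_p$ | $(T_p+T_0)/(uT_p)+O(u^{-2})$ |
| Kissinger [1], local slope | $1-2W/T_p$ | $2T_0/(uT_p)+O(u^{-2})$ |
| Eq(9) | $m$ | $2/[(1+\gamma)u^2]+O(u^{-3})$ |

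For KJMA kinetics, $1+\gamma\to n^2$. The parameters quoted in [9] for Pd$_{80}$Si$_{20}$ are $B=5000$ K, $T_0=428$ K and $n=3$. At $T_p=678$ K, the three leading terms are about 8%, 6% and 0.06%.

The modified plot of [9] also removes the first-order error, but it requires the VFT law and its $T_0$. Eq(9) requires neither. In the Arrhenius case, $T_0=0$, Kissinger's estimate is already of second order, while that of [11] is too high by about $RT_p$.

**Note on the effect of heat inertia**

So far $T$ has been the temperature of the sample. Heat inertia makes the recorded temperature $T^*$ different, and the importance of this difference has been debated [11,17,18]. We treat the case in which the reaction heat is negligible and $\alpha$ is followed without instrumental smearing, as for a thin film observed optically. After the initial transient, Newton's cooling law gives $T^*=T+\lambda q$. The time constant $\lambda$ is unknown but common to all runs.

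The recorded plot has $W^*=W+\lambda q$ and $m^*=mW/(W+\lambda q)$. Both remain positive, so the lag imitates a change of activation energy. A known correction in thermoluminescence assumes that the slowest runs are free of lag and that the true $T_p$ is linear in $\ln q$ [19]. Neither assumption is needed if $r_p$ and $\alpha_p$ are also recorded.

Put $H=K/k=W/v$. From $\dot\alpha_p=fx_p(v-1)$ we obtain $q\dot\alpha_p/r_p=W-H$. We can therefore measure

$$H^*\equiv W^*-\frac{q\,\dot\alpha_p}{r_p}=H+\lambda q \qquad (23)$$

The function $\psi$ is measured through Eq(17), which does not involve temperature. Since $dH/dT=1-\psi$, we have $dH^*=(1-\psi)\,dT_p^*+\lambda\psi\,dq$. Integrating this relation and using $k'/k=\psi/H$, we find

$$\lambda=\frac{H_2^*-H_1^*-\int_{T_1^*}^{T_2^*}(1-\psi)\,dT_p^*}{\int_{q_1}^{q_2}\psi\,dq},\qquad E=\frac{R\,(T_p^*-\lambda q)^2\,\psi}{H^*-\lambda q} \qquad (24)$$

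Both denominators are positive. *The lag and the true activation energy thus follow exactly from the peaks, without calibration of $\lambda$ and without knowledge of $f$ or $k$.* Self-heating and temperature gradients within the sample are not covered.

**Conclusion**

The peak plot confines the activation energy between the sharp bounds of Eqs(15,16), for an arbitrary rate constant and for all concave models at once. Once a model is chosen, the complete plot determines a unique regular rate constant. For KJMA kinetics, the solution is the explicit Eq(20).

The coordinates supported by these bounds are $\ln(dq/dT_p)$ against $1/T_p$. They use the curvature of the peak plot and so require precise data over a wide range of heating rates. Their sensitivity to experimental scatter has not been examined here. Multi-step processes and non-concave models, such as diffusion laws and reaction orders above one, lie outside the bounds proved.
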